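# A short proof of local well-posedness for the stochastic Vlasov–Poisson and Vlasov–Poisson–Fokker–Planck systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian and Papathanasiou proved that the Vlasov–Poisson(–Fokker–Planck) system in a white-in-time external electric field has a unique maximal pathwise solution in weighted Sobolev spaces. We derive their theorem, including the continuation criterion, from one linear estimate and one Picard iteration on the electric field. The proof uses no stochastic flows, no mollified nonlinearity, no martingale solutions and no nonlinear energy estimates. It works in every dimension and needs four fewer derivatives of the noise.

## 1. Introduction

### The problem

Fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, with independent $(\mathcal F_t)$-Brownian motions $W^k$. For $(x,v)\in\mathbb T^d\times\mathbb R^d$ and $\nu\ge0$, consider
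$$
df+\big(v\cdot\nabla_xf+E[f]\cdot\nabla_vf\big)dt+\sum_k b_k(x)\cdot\nabla_vf\circ dW^k=\nu\,\nabla_v\cdot(\nabla_vf+vf)\,dt .
$$
Here $E[f]=\nabla_x(-\Delta_x)^{-1}(\rho-1)$ and $\rho=\int f\,dv$. The Fourier multiplier $\nabla_x(-\Delta_x)^{-1}$ annihilates constants, so $E[f]$ is linear in $f$. As in [1], we work with the Itô form
$$
df=\big(Lf-E[f]\cdot\nabla_vf\big)dt-\sum_kB_kf\,dW^k, \tag{1}
$$
where
$$
B_k=b_k\cdot\nabla_v,\qquad L=(-v\cdot\nabla_x+\nu v\cdot\nabla_v)+\nu d+\nu\Delta_v+\tfrac12\sum_kB_k^2 .
$$

Let $H^r_\mu$ be the space of functions whose $(x,v)$-derivatives of order at most $r$ lie in $L^2(\langle v\rangle^\mu dx\,dv)$, where $\langle v\rangle=(1+|v|^2)^{1/2}$. A *local solution* in $H^\sigma_m$ is a pair $(f,\tau)$ such that $\tau>0$ is a stopping time, $f(\cdot\wedge\tau)$ is adapted and continuous in $H^\sigma_m$, and the integral form of (1) holds up to time $\tau$. Statements about paths are meant almost surely.

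### The known result

**Theorem A** (Bedrossian–Papathanasiou [1, Theorem 1.3]). *Let $1\le d\le3$ and $\nu\ge0$. Let $\sigma>s_0>d/2+1$ and $m>m_0>d$, with $\sigma,s_0,m$ integers. Let $b_k=\sigma_ke_k$, where the $e_k$ are the real Fourier vector fields, and assume $\sum_k|k|^{2\sigma'}|\sigma_k|^2<\infty$ for an integer $\sigma'>\sigma+4$.*

*Then every $\mathcal F_0$-measurable $H^\sigma_m$-valued datum $f_0$ has a unique maximal pathwise solution. This means a family of local solutions $(f,\tau_n)$ with $\tau_n\uparrow\xi$ and*
$$
\sup_{t\le\tau_n}\|f(t)\|_{H^{s_0}_{m_0}}\ge n\quad\text{on }\{\xi<\infty\}.
$$

The proof in [1], which partly follows Glatt-Holtz and Vicol [2], is the only one I know of. Flandoli and Luo [3] construct weak solutions for rougher data. Abstract local theories for transport noise are developed in [4, 5] and applied to fluid models. The theory in [5] avoids compactness, but it requires a regularized equation satisfying uniform cancellation and asymptotic monotonicity conditions. The linear theory in [6, 7] assumes bounded coefficients and gives weak continuity in the top norm. We use none of these results.

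### What is new

The contribution is a short proof of the following statement, which contains Theorem A.

**Theorem 1.** *Let $d\ge1$, $\nu\ge0$ and $m>d$. Let $\sigma\ge s\ge3$ be integers with $s>d/2+1$, and assume*
$$
\sum_k\|b_k\|^2_{C^{\sigma+1}}<\infty. \tag{2}
$$
*Let $f_0$ be an $\mathcal F_0$-measurable $H^\sigma_m$-valued random variable.*

1. *Two local solutions agree up to the smaller of their stopping times, on the event that their initial values agree.*
2. *There are local solutions $(f,\tau_n)$, $n\ge0$, with $f(0)=f_0$ and $\tau_n\uparrow\xi$, such that $\|E[f(\tau_n)]\|_{H^s}\ge n$ on $\{\xi<\infty\}$.*
3. *Every local solution $(f',\tau')$ with $f'(0)=f_0$ satisfies $\tau'\le\xi$.*

In particular, the solution continues as long as $\rho$ stays bounded in $H^{s-1}$.

The idea is to take the field as the unknown. A given field in $H^r$ propagates $H^r_m$ regularity through a *linear* equation, and $f\in H^r_m$ generates a field in $H^{r+1}$. We use this spare derivative three times, and each use replaces a stage of [1].

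| Task | In [1] | Here |
|---|---|---|
| Construct a solution | Iterate with a mollified field, then remove the mollifier by time regularity, tightness, Skorokhod's theorem and the Gyöngy–Krylov lemma | The iteration converges without a mollifier |
| Control high norms by a low norm | Inductive nonlinear estimates with Gagliardo–Nirenberg interpolation | Apply the linear estimate again |
| Obtain continuity in $H^\sigma_m$ | Regularize the data, estimate a product of two norms, and apply an abstract Cauchy lemma | Use density in the linear equation |

Several ingredients are borrowed. Fixed-point arguments through the field are classical for deterministic Vlasov equations [8], and deducing regularity from the linear problem follows Kato [9]. Galerkin approximation in the top-order inner product is used by Kato and Lai [10]. The cancellation in Lemma 2 goes back to Krylov and Rozovskii [6], and treating the derivatives as a system follows [7]. The stopping time that lets the $j$-th iterate grow like a power of $j$ is adapted from [1, §3.1].

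We assume only textbook facts: the Sobolev and Rellich embeddings, weak compactness in Hilbert space, solvability of finite-dimensional linear SDEs, Itô's formula in Hilbert space, and the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities. The separate smoothing theorem of [1] and its remarks on magnetic noise are not considered here.

## 2. Notation

For $\mu\in\mathbb R$ put $w=\langle v\rangle^{\mu/2}$. Write $(\cdot,\cdot)$ for the unweighted $L^2$ pairing. Since $|\partial^\beta w^{\pm1}|\le C_\beta w^{\pm1}$, we may give $H^r_\mu$ the equivalent inner product
$$
\langle g,h\rangle_{r,\mu}=(Jg,Jh),\qquad Jg=\big(\partial^\alpha_{x,v}(wg)\big)_{|\alpha|\le r},
$$
with norm $\|\cdot\|_{r,\mu}$. The Schwartz space $\mathcal S$ of $\mathbb T^d\times\mathbb R^d$ is dense in $H^r_\mu$. The embedding $H^{r+1}_{\mu+1}\subset H^r_\mu$ is compact.

Cauchy–Schwarz in $v$ and Plancherel in $x$ give
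$$
\|E[g]\|_{H^{r+1}}\le C\|g\|_{r,\mu}\qquad(\mu>d). \tag{3}
$$
For $\psi=\psi(x)$ and $u=u(x,v)$, Hölder's inequality and Sobolev embedding on $\mathbb T^d$, applied at fixed $v$, give
$$
\|\psi u\|_{L^2}\le C\|\psi\|_{H^\kappa}\|u\|_{H^\lambda}\qquad(\kappa,\lambda\ge0,\ \ \kappa+\lambda>d/2). \tag{4}
$$
Throughout, $q=\max(r,s)$. Apply (4) to the Leibniz terms $\partial^\gamma\psi\,\partial^{\alpha-\gamma}u$ with $(\kappa,\lambda)=(q-|\gamma|,|\gamma|)$. For a vector field $F=F(x)$, this yields
$$
\|\psi u\|_{H^r}\le C\|\psi\|_{H^q}\|u\|_{H^r},\qquad
\|F\cdot\nabla_vg\|_{r,\mu}\le C\|F\|_{H^q}\|g\|_{r+1,\mu}. \tag{5}
$$

We write $|Y|_2=(\mathbb E\,Y^2)^{1/2}$. A process is *bounded* if it is bounded by a deterministic constant. It is *locally bounded* if almost every path is bounded on finite intervals.

## 3. The energy inequality

**Lemma 2.** *Let $0\le r\le\sigma+1$, $\mu\in\mathbb R$, $F\in H^q(\mathbb T^d;\mathbb R^d)$ and $g\in\mathcal S$. In the inner product of $H^r_\mu$,*
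$$
2\langle Lg-F\cdot\nabla_vg,g\rangle+\sum_k\|B_kg\|^2\le C(1+\|F\|_{H^q})\|g\|^2,
\qquad
\sum_k\langle B_kg,g\rangle^2\le C\|g\|^4 .
$$

*Proof.* Let $X=a\cdot\nabla_{x,v}$ be a vector field. Put $u=wg$, $U=Jg$ and $c=X\log w$. Then $wXg=Xu-cu$, so Leibniz's rule gives $JXg=XU+MU$, where
$$
(MU)_\alpha=\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma\,\partial^\gamma a\cdot\nabla\partial^{\alpha-\gamma}u-\partial^\alpha(cu). \tag{6}
$$
Only derivatives of $u$ of order at most $r$ occur in (6). Thus $M$ is multiplication by a matrix. Its entries are linear combinations of the components of $\partial^\gamma a$ for $1\le|\gamma|\le r$, and of $\partial^\gamma c$ for $|\gamma|\le r$. Integration by parts gives
$$
\langle Xg,h\rangle+\langle g,Xh\rangle=(SU,Jh),\qquad S=M+M^{\mathsf T}-(\operatorname{div}a)\,\mathrm{Id}. \tag{7}
$$
We use this identity for three kinds of vector field.

*(i) $X=-v\cdot\nabla_x+\nu v\cdot\nabla_v$.* Here $a$ is linear, and $c=\frac{\nu\mu}{2}|v|^2\langle v\rangle^{-2}$ is bounded with all its derivatives. So $S$ is bounded, and (7) with $h=g$ gives $|\langle Xg,g\rangle|\le C\|g\|^2$.

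*(ii) $X=F(x)\cdot\nabla_v$.* Estimate the sum in (6) by (4) with $(\kappa,\lambda)=(q-|\gamma|,|\gamma|-1)$. This is allowed because $q-1>d/2$. Estimate the last term of (6) by (5). We obtain $\|MU\|_{L^2}\le C\|F\|_{H^q}\|g\|$. Since $\operatorname{div}a=0$,
$$
|\langle Xg,g\rangle|=|(MU,U)|\le C\|F\|_{H^q}\|g\|^2 .
$$

*(iii) $X=b(x)\cdot\nabla_v$ with $b\in C^r$.* Now $|M|+|S|\le C\|b\|_{C^r}$, so $|\langle Xg,g\rangle|\le C\|b\|_{C^r}\|g\|^2$. Because $X$ differentiates only in $v$, we also have $|XS|\le C\|b\|_{C^r}^2$, and we may take $h=Xg$ in (7). As $S$ is symmetric and $X$ is divergence free,
$$
\begin{aligned}
\|Xg\|^2+\langle g,X^2g\rangle&=(SU,XU+MU)\\
&=-\tfrac12\big((XS)U,U\big)+(SU,MU)\le C\|b\|^2_{C^r}\|g\|^2 .
\end{aligned}
$$

Apply (iii) to each $\partial_{v_i}$ to get $\langle\Delta_vg,g\rangle\le C\|g\|^2$. Apply it to each $B_k$ and sum using (2). Together with (i) and (ii), this proves both inequalities. ∎

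## 4. The linear equation

Let $F$ and $G$ be bounded progressively measurable processes in $H^s(\mathbb T^d;\mathbb R^d)$ and $H^2_m$, respectively. For an $\mathcal F_0$-measurable $g_0$, consider
$$
dg=(Lg-F\cdot\nabla_vg+G)\,dt-\sum_kB_kg\,dW^k,\qquad g(0)=g_0. \tag{8}
$$
Put $H_-=H^0_{m-2}$. The operators $L$ and $F\cdot\nabla_v$ are bounded from $H^2_m$ to $H_-$, and $(B_k)_k$ is bounded from $H^2_m$ to $\ell^2(H_-)$.

For a stopping time $\tau\ge0$, we call $g$ a *solution on $[0,\tau]$* if $g(\cdot\wedge\tau)$ is adapted, continuous in $H_-$ and locally bounded in $H^2_m$, and (8) holds in $H_-$ up to time $\tau$. Only the values of $F$ and $G$ at almost every $(\omega,t)$ with $t<\tau$ matter.

For $\mu\ge m$, closed balls of $H^r_\mu$ are weakly compact and hence closed in $H_-$. So $\|\cdot\|_{r,\mu}$ is lower semicontinuous on $H_-$. Consequently, an $H^r_\mu$-valued solution is progressively measurable in $H^r_\mu$, and its norm has lower semicontinuous paths. For any adapted process $Y$ with such paths, $\inf\{t:Y(t)>K\}$ is a stopping time, since the infimum may be taken over rational $t$. It tends to infinity with $K$ if $Y$ is locally bounded.

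**Proposition 3.**

**(a)** *Solutions of (8) on $[0,\tau]$ are unique.*

**(b)** *Let $2\le r\le\sigma+1$ and $\mu\ge m$. Suppose that $\|F\|_{H^q}\le R$, that $G$ is bounded in $H^r_\mu$, and that $g_0\in L^2(\Omega;H^r_\mu)$. Then (8) has a solution on $[0,\infty)$, and for $t\le T$,*
$$
\Big|\sup_{t'\le t}\|g(t')\|_{r,\mu}\Big|_2\le C_{R,T}\Big(\big|\|g_0\|_{r,\mu}\big|_2+\int_0^t\big|\|G(t')\|_{r,\mu}\big|_2\,dt'\Big). \tag{9}
$$

**(c)** *If $F$ is bounded in $H^{\sigma+1}$, $G=0$ and $g_0\in L^2(\Omega;H^\sigma_m)$, then this solution is continuous in $H^\sigma_m$.*

*Proof.* **(a)** By density, Lemma 2 with $(r,\mu)=(0,m-2)$ holds for all $g\in H^2_m$. Let $g$ be the difference of two solutions, stopped at $\tau$ or when its $H_-$ norm reaches $1$, whichever comes first. Itô's formula in $H_-$ and Lemma 2 give
$$
\mathbb E\|g(t)\|_{H_-}^2\le C\int_0^t\mathbb E\|g(t')\|_{H_-}^2\,dt'.
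$$
Hence $g=0$.

**(b)** By (a), it suffices to work on a fixed interval $[0,T]$. Norms and inner products are those of $H^r_\mu$. Choose a sequence $(\phi_i)$ dense in $\mathcal S$. Let $P_n$ be the orthogonal projection of $H^r_\mu$ onto the span of $\phi_1,\dots,\phi_n$. On this span, solve the linear SDE with bounded coefficients
$$
dg_n=P_n(Lg_n-F\cdot\nabla_vg_n+G)\,dt-\sum_kP_nB_kg_n\,dW^k,\qquad g_n(0)=P_ng_0 .
$$

*The estimate.* Since $\|P_nB_kg_n\|\le\|B_kg_n\|$, Itô's formula and Lemma 2 give
$$
\|g_n(t)\|^2\le\|g_0\|^2+\int_0^t\big(C\|g_n\|^2+2\|G\|\|g_n\|\big)dt'-2\sum_k\int_0^t\langle B_kg_n,g_n\rangle\,dW^k .
$$
Let $Y(t)=\sup_{t'\le t}\|g_n(t')\|$, which is square integrable. The term containing $G$ is at most $\frac14Y(t)^2+4(\int_0^t\|G\|)^2$. By BDG and Lemma 2, the expected supremum of the stochastic integral is at most
$$
C\,\mathbb E\Big(\int_0^t\|g_n\|^4\Big)^{1/2}\le\tfrac14\mathbb E\,Y(t)^2+C\int_0^t\mathbb E\,Y^2 .
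$$
Absorb the two quarters into the left side. Gronwall's and Minkowski's inequalities then give (9) for $g_n$, uniformly in $n$.

*The limit.* Let $\mathcal H$ be the Hilbert space of progressively measurable elements of $L^2(\Omega\times[0,T];H^r_\mu)$. A subsequence of $(g_n)$ converges weakly in $\mathcal H$ to some $h$. The map
$$
I(y)(t)=g_0+\int_0^t(Ly-F\cdot\nabla_vy+G)\,dt'-\sum_k\int_0^tB_ky\,dW^k
$$
is affine and continuous from $\mathcal H$ to $L^2(\Omega\times[0,T];H_-)$. For $\phi\in\mathcal S$ we have $\langle\,\cdot\,,\phi\rangle=(\,\cdot\,,Q\phi)$, where
$$
Q\phi=w\sum_{|\alpha|\le r}(-1)^{|\alpha|}\partial^{2\alpha}(w\phi).
$$
So the equation for $g_n$ says that $(g_n-I(g_n),Q\phi_i)=0$ for $i\le n$.

For each $i$, this condition defines a closed convex subset of $\mathcal H$. By Fatou's lemma, so does (9) with an essential supremum in time. Closed convex sets are weakly closed, so $h$ satisfies all these conditions.

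The constant-coefficient operator in $Q$ has a polynomial symbol that is at least $1$. Thus $Q$ is a continuous bijection of $\mathcal S$, and the $Q\phi_i$ are dense in $\mathcal S$. It follows that $h=I(h)$ almost everywhere.

The process $g=I(h)$ is adapted and continuous in $H_-$, and it satisfies $g=I(g)$. By lower semicontinuity, the supremum of $\|g\|$ over an interval equals its essential supremum. So $g$ is a solution and satisfies (9).

**(c)** Take the projections $P_n$ for $(r,\mu)=(\sigma,m)$, and let $g^{(n)}$ solve (8) with datum $P_ng_0$. This datum lies in $L^2(\Omega;H^{\sigma+1}_{m+1})$. By (b), $g^{(n)}$ is locally bounded in $H^{\sigma+1}_{m+1}$.

On $[0,T]$, each path of $g^{(n)}$ therefore lies in a compact subset of $H^\sigma_m$. Being continuous in $H_-$, it is continuous in $H^\sigma_m$. By linearity, (a) and (9),
$$
\Big|\sup_{t\le T}\|g(t)-g^{(n)}(t)\|_{\sigma,m}\Big|_2\le C\,\big|\|g_0-P_ng_0\|_{\sigma,m}\big|_2\longrightarrow0 .
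$$
A subsequence converges uniformly on $[0,T]$ almost surely, so $g$ is continuous in $H^\sigma_m$. ∎

Changing the field costs one derivative of the solution, and (3) restores it. To state this, fix a stopping time $\tau$ and write
$$
[F]_t=\big|\mathbf 1_{t<\tau}\|F(t)\|_{H^s}\big|_2 .
$$

**Lemma 4.** *Let $f,f'$ solve (8) on $[0,\tau]$ with $G=0$, the same datum, and fields $F,F'$. Suppose that $\|F\|_{H^s},\|F'\|_{H^s}\le R$ and $\|f'\|_{s,m}\le K$ for $t<\tau$. Then*
$$
\big[E[f]-E[f']\big]_t\le C_{R,T}\,K\int_0^t[F-F']_{t'}\,dt'\qquad(t\le T).
$$

*Proof.* By Proposition 3(a), $f-f'$ agrees on $[0,\tau]$ with the global solution of (8) that has datum $0$, field $\mathbf 1_{t<\tau}F$ and source
$$
G=-\mathbf 1_{t<\tau}(F-F')\cdot\nabla_vf' .
$$
By (5), $\|G\|_{s-1,m}\le CK\,\mathbf 1_{t<\tau}\|F-F'\|_{H^s}$. Apply (9) with $(r,\mu)=(s-1,m)$, which is allowed since $s\ge3$. Then apply (3). ∎

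## 5. Proof of Theorem 1

### Step 1. Uniqueness

Let $(f,\tau)$ and $(f',\tau')$ be local solutions. In this step the stopping times may vanish. Multiplying both solutions by the indicator of $\{f(0)=f'(0)\}\in\mathcal F_0$, we may assume that their data agree.

Stop at $\tau\wedge\tau'$ or when $\|f\|_{s,m}+\|f'\|_{s,m}$ first exceeds $K$, whichever comes first. By (3), Lemma 4 applies with $F=E[f]$ and $F'=E[f']$. Gronwall's inequality gives $[F-F']_t=0$ for all $t$. By Proposition 3(a), $f=f'$ up to the stopping time. Letting $K\to\infty$ proves part 1.

### Step 2. The truncated equation

We may assume $f_0\in L^2(\Omega;H^\sigma_m)$. Indeed, replace $\mathbb P$ by the equivalent probability measure with density proportional to $e^{-\|f_0\|_{\sigma,m}}$. The density is $\mathcal F_0$-measurable, so the $W^k$ remain independent $(\mathcal F_t)$-Brownian motions. Null sets and Itô integrals are unchanged.

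For a bounded progressively measurable field $F$ in $H^s$, let $\Phi(F)$ be the global solution of (8) with datum $f_0$ and $G=0$. Fix an integer $R\ge1$, and let
$$
\Pi F=\frac{R}{\max(R,\|F\|_{H^s})}\,F .
$$
This is the nearest-point projection onto a closed ball of the Hilbert space $H^s$, so it is $1$-Lipschitz. We solve
$$
f=\Phi(\Pi E[f]) \tag{10}
$$
by the iteration
$$
F^0=0,\qquad f^j=\Phi(F^j),\qquad F^{j+1}=\Pi E[f^j].
$$

Since $\|F^j\|_{H^s}\le R$, estimate (9) bounds $\mathbb E\sup_{t\le T}\|f^j\|^2_{s,m}$ uniformly in $j$. Hence
$$
Z(t)=\sum_{j\ge1}j^{-3/2}\|f^j(t)\|^2_{s,m}
$$
is locally bounded. It is also adapted and lower semicontinuous. So $\tau=\inf\{t:Z(t)>K^2\}$ is a stopping time that tends to infinity with $K$. For $t<\tau$ and $j\ge1$, we have $\|f^j(t)\|_{s,m}\le Kj^{3/4}$.

Put $\delta_j(t)=[F^{j+1}-F^j]_t$. Then $\delta_0\le R$, and for $t\le T$, Lemma 4 gives
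$$
\delta_j(t)\le CKj^{3/4}\int_0^t\delta_{j-1}(t')\,dt' .
$$
By induction,
$$
\delta_j(t)\le R\,\frac{(CKt)^j}{(j!)^{1/4}},
$$
which is summable in $j$. Since $K$ and $T$ are arbitrary, for each $t$ the sequence $F^j(t)$ converges almost surely in $H^s$.

Let $F$ be the limit where it exists and $0$ elsewhere. It is progressively measurable, with $\|F\|_{H^s}\le R$. Put $f=\Phi(F)$. Apply Lemma 4 to $f^j$ and $f$, now with $\tau=\inf\{t:\|f(t)\|_{s,m}>K\}$. By bounded convergence,
$$
\big[F^{j+1}-\Pi E[f]\big]_t\le CK\int_0^t[F^j-F]_{t'}\,dt'\longrightarrow0 .
$$
Letting $K\to\infty$ gives $F=\Pi E[f]$ for almost every $(\omega,t)$. Thus $f$ solves (10), and it is locally bounded in $H^s_m$.

### Step 3. Regularity

Suppose that $f$ is locally bounded in $H^r_m$ for some $s\le r\le\sigma$. Let $\zeta=\inf\{t:\|f(t)\|_{r,m}>K\}$. The projection $\Pi$ multiplies its argument by a number in $[0,1]$. So by (3), the field
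$$
\widetilde F=\mathbf 1_{t<\zeta}\,\Pi E[f]
$$
is bounded in $H^{r+1}$. By Proposition 3(a), $f=\Phi(\widetilde F)$ on $[0,\zeta]$.

- If $r<\sigma$, then $\Phi(\widetilde F)$ is locally bounded in $H^{r+1}_m$ by Proposition 3(b).
- If $r=\sigma$, then $\Phi(\widetilde F)$ is continuous in $H^\sigma_m$ by Proposition 3(c).

Since $\zeta\to\infty$ as $K\to\infty$, the same conclusions hold for $f$. Induction from $r=s$ shows that $f$ has paths in $C([0,\infty);H^\sigma_m)$.

### Step 4. Removing the truncation

Write $f_R$ for the solution just constructed, and put
$$
\theta_R=\inf\{t:\|E[f_R(t)]\|_{H^s}\ge R\}.
$$
Then $f_R$ solves (1) on $[0,\theta_R]$. By Step 1, $f_R=f_{R+1}$ up to time $\theta_R\wedge\theta_{R+1}$, and this forces $\theta_R\le\theta_{R+1}$. The $f_R$ therefore define a single process $f$ on $\bigcup_R[0,\theta_R]$.

Let $N$ be the least integer greater than $\|E[f_0]\|_{H^s}$, and set
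$$
\tau_n=\theta_{N+n},\qquad \xi=\lim_n\tau_n .
$$
Each $\tau_n$ is a stopping time because $N$ is $\mathcal F_0$-measurable. By continuity, $\tau_n>0$, and $\|E[f(\tau_n)]\|_{H^s}=N+n$ whenever $\tau_n<\infty$. This proves part 2.

Finally, let $(f',\tau')$ be a local solution with datum $f_0$. On $\{\tau'>\xi\}$, the path of $f'$ is bounded in $H^\sigma_m$ on the compact interval $[0,\xi]$. But parts 1 and 2 give $\|E[f'(\tau_n)]\|_{H^s}\ge n$ for all $n$ on this event. By (3), the event is null. This proves part 3. ∎

## 6. Proof of Theorem A

Take $s=s_0+1$. Since $s_0\ge2$ and $\sigma>s_0$, we have $3\le s\le\sigma$. Condition (2) holds because $\|e_k\|_{C^{\sigma+1}}\le C|k|^{\sigma+1}$. So Theorem 1 applies.

Since $m_0>d$, inequality (3) gives an integer $c\ge1$ such that
$$
\|E[g]\|_{H^{s}}\le c\,\|g\|_{H^{s_0}_{m_0}} .
$$
Therefore $(f,(\tau_{cn})_n,\xi)$ is a maximal pathwise solution in the sense of Theorem A.

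Pathwise uniqueness is part 1 of Theorem 1. If $(f',(\tau'_n),\xi')$ is another maximal solution with the same datum, parts 1 and 3 give $\xi'\le\xi$ and $f'=f$ on each $[0,\tau'_n]$. On $\{\xi'<\xi\}$, the path of $f$ is bounded in $H^\sigma_m\subset H^{s_0}_{m_0}$ on $[0,\xi']$. This contradicts the blow-up condition for $f'$. Hence $\xi'=\xi$ and $f'=f$. ∎
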